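\documentclass[12pt]{scrartcl}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[round,comma]{natbib}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{theorem*}{Theorem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\G}{\mathbb{G}}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\var}{\operatorname{Var}}
\newcommand{\cov}{\operatorname{Cov}}
\newcommand{\Acal}{\mathcal{A}}
\newcommand{\Dcal}{\mathcal{D}}
\newcommand{\Fcal}{\mathcal{F}}
\newcommand{\Hcal}{\mathcal{H}}
\newcommand{\Ncal}{\mathcal{N}}
\newcommand{\Wcal}{\mathcal{W}}
\newcommand{\Xcal}{\mathcal{X}}
\newcommand{\eps}{\varepsilon}
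\newcommand{\dc}{\to_d}
\newcommand{\rd}{\leftrightarrow_d}
\newcommand{\nm}[1]{\|#1\|_{\gamma,n}}
\setlist[enumerate,1]{label=(\roman*)}

\title{Uniform central limit theorems for non-stationary processes via one-sided chaining}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Bracketing central limit theorems (CLTs) are usually proved by chaining with adaptive truncation. Palm and Nagler used this method to establish a relative CLT for weighted empirical processes of non-stationary $\beta$-mixing arrays. We give a short proof of their theorem that needs no adaptive truncation. Approaching a function monotonically through its brackets gives all links of the chain the same sign. Only lower deviations of non-negative sums then have to be controlled, and these obey a Gaussian-type bound. The same proof relaxes the polynomial mixing rate from $\rho>2\gamma(\gamma-1)/(\gamma-2)^2$ to $\rho>\gamma/(\gamma-2)$ under $\gamma$ moments, and an example shows that the new condition is sharp.
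\end{abstract}

\tableofcontents

\section{Introduction}

The subject of this paper is the Gaussian approximation of weighted empirical processes when the data are dependent and their law changes over time. Given a triangular array $X_{n,1},\ldots,X_{n,k_n}$ with $k_n\to\infty$, a function class $\Fcal$ and weights $w_{n,i}\colon S\to\R$, put
\begin{equation}\label{eq:process}
\G_n(s,f)=\frac{1}{\sqrt{k_n}}\sum_{i=1}^{k_n}w_{n,i}(s)\bigl(f(X_{n,i})-\E[f(X_{n,i})]\bigr),\qquad (s,f)\in S\times\Fcal .
\end{equation}
Without stationarity, $\G_n$ may have no weak limit. \citet{PN} therefore compare it with a sequence of Gaussian processes that share its covariances, and speak of a \emph{relative CLT} when the two sequences merge. Their main result, Theorem~3.7 of that paper, is a relative CLT for \eqref{eq:process} under moment, $\beta$-mixing and bracketing conditions.

The hard part is asymptotic tightness. A chaining argument splits a function into links with small moments. A link can nevertheless take very large values, so its centered sum need not have Gaussian tails. We show that the chain can be arranged so that large values always act in the favorable direction.

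\paragraph*{Existing approaches}
The standard remedy for large links is the adaptive truncation of \citet{Bass} and \citet{Oss}; see also \citet{Pollard}. At each sample point, the chain is stopped as soon as the bracket width exceeds a threshold that depends on the level. This produces several families of remainder terms, each requiring its own estimate. \citet{DMR} combined the method with coupling to treat stationary $\beta$-mixing sequences; see also \citet[Chapter~8]{Rio}. The proof of \citet{PN} extends this approach to non-stationary arrays. It rests on a four-term decomposition, with truncation levels and block lengths tuned along the chain, and is the closest predecessor of the present work.

Decompositions of the same kind are used for locally stationary processes by \citet{PR} and \citet{HR}. For stationary data, \citet{DM} and \citet{Pouzo} obtain maximal inequalities that allow slow mixing. \citet{SS} treat sequential processes of non-stationary $\alpha$-mixing arrays under a stronger entropy condition.

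\paragraph*{Contribution 1: One-sided chaining}
Let $u_0\ge u_1\ge\cdots\ge h$ be upper brackets of a function $h$ at finer and finer scales. Writing $\G_nh$ for the centered and scaled sum of $h$, we have
\[
\G_n(h-u_0)=\sum_{r\ge1}-\G_n(u_{r-1}-u_r),\qquad u_{r-1}-u_r\ge0 .
\]
An upper bound for the left side thus involves only \emph{lower} deviations of sums of \emph{non-negative} variables. For independent data these are sub-Gaussian under a second moment alone, because
\[
\E[e^{-\lambda(Y-\E[Y])}]\le e^{\lambda^2\E[Y^2]/2}\qquad\text{for } Y\ge0,\ \lambda\ge0;
\]
see \citet{Maurer}. Proposition~\ref{prop:lower} is a counterpart for mixing arrays. Its proof cuts off block sums once, at the value $1$, and its conclusion has no remainder term. From there on, the chaining is the same as for a Gaussian process. Lower brackets give the opposite bound.

Monotone sequences of brackets are not new: they occur, together with adaptive truncation, in \citet{Oss} and \citet{SW}. We are not aware of earlier work that uses the sign of the links to dispense with that truncation. The other ingredients are classical and are credited where they appear.

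\paragraph*{Contribution 2: The sharp mixing rate}
The proof gives the following statement, made precise in Theorem~\ref{thm:main}.

\begin{theorem*}
Let the envelope of $\Fcal$ have uniformly bounded moments of order $\gamma>2$, and let $\Fcal$ and the weights satisfy the entropy conditions of \citet{PN}. If $\sup_n\beta_n(m)=O(m^{-\rho})$ for some $\rho>\gamma/(\gamma-2)$, then \eqref{eq:process} satisfies a relative CLT.
\end{theorem*}

The original theorem asks for $\rho>2\gamma(\gamma-1)/(\gamma-2)^2$, which is always more restrictive. With four moments, for instance, $\rho>2$ replaces $\rho>6$.

\paragraph*{Summary and outline}
Section~\ref{sec:background} fixes the terminology and states the textbook results that we use. No result of \citet{PN}, no bracketing inequality and no coupling lemma is among them. Section~\ref{sec:results} presents a marginal CLT, the one-sided bounds and the main theorem. The proofs are in Appendices~\ref{app:mixing}--\ref{app:clt}.

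\section{Relative weak convergence and CLTs}\label{sec:background}

\subsection{Background and notation}

Weak convergence, denoted by $\dc$, is understood as in \citet{VW}, with outer expectation $\E^*$ and outer probability $\Pr^*$. The space $\ell^\infty(T)$ of bounded real functions on a set $T$ carries the supremum norm. A process in $\ell^\infty(T)$ is a random map into this space with measurable coordinates. The following notions are due to \citet{PN}.

\begin{definition}
Let $Y_n,Z_n$ be processes in $\ell^\infty(T)$.
\begin{enumerate}
\item We write $Y_n\rd Z_n$ if $\E^*[\phi(Y_n)]-\E^*[\phi(Z_n)]\to0$ for every bounded continuous $\phi\colon\ell^\infty(T)\to\R$.
\item $Z_n$ is \emph{relatively compact} if each subsequence has a further subsequence with a tight Borel weak limit.
\item $Y_n$ satisfies a \emph{relative CLT} if $Y_n\rd Z_n$ for a relatively compact sequence of tight, Borel measurable, centered Gaussian processes $Z_n$ having the same covariance functions as $Y_n$.
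\end{enumerate}
\end{definition}

\subsection{Classical results}

Besides the L\'evy continuity theorem and the Cram\'er--Wold device, we rely on three facts.

\paragraph*{Lyapunov's CLT}
Let $Y_{n,j}$ be centered and independent within each row. If $\sum_j\var[Y_{n,j}]\to v\in[0,\infty)$ and $\sum_j\E[|Y_{n,j}|^\gamma]\to0$ for some $\gamma>2$, then $\sum_jY_{n,j}\dc\Ncal(0,v)$ \citep[Proposition~2.27]{vdV}.

\paragraph*{Dudley's theorem}
Let $(T,e)$ be a semi-metric space whose covering numbers satisfy $D(\delta)=\int_0^\delta\sqrt{\ln(1+N(\eps,T,e))}\,d\eps<\infty$ for all $\delta>0$. A centered Gaussian process with $\var[Z(t)-Z(t')]\le e(t,t')^2$ has a version with bounded, uniformly $e$-continuous paths, and
\[
\E\Bigl[\sup_{e(t,t')\le\delta}|Z(t)-Z(t')|\Bigr]\le C_0D(\delta)
\]
for a universal constant $C_0$ (\citealp{Dudley}; \citealp[Section~2.2]{VW}). This version is tight and Borel measurable, since the uniformly continuous functions on a totally bounded space form a separable Banach space.

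\paragraph*{Compactness criterion}
Let $Y_n$ be processes in $\ell^\infty(T)$ such that each sequence $Y_n(t)$ is tight. Suppose that $(T,d)$ is totally bounded and that
\begin{equation}\label{eq:aec}
\lim_{\eta\downarrow0}\limsup_{n\to\infty}\Pr^*\Bigl(\sup_{d(t,t')<\eta}|Y_n(t)-Y_n(t')|>\eps\Bigr)=0\qquad\text{for all }\eps>0 .
\end{equation}
Then $Y_n$ is asymptotically tight and relatively compact. Moreover, a tight Borel law on $\ell^\infty(T)$ is determined by its finite-dimensional marginals \citep[Theorems~1.3.9 and~1.5.7, Lemmas~1.5.2 and~1.5.3]{VW}.

\section{Relative CLTs for mixing triangular arrays}\label{sec:results}

Let the $X_{n,i}$ take values in a measurable space $\Xcal$, which need not be Polish, and let $k_n\to\infty$.

\begin{definition}
For $\sigma$-algebras $\Acal_1,\Acal_2$, put
\[
\beta(\Acal_1,\Acal_2)=\frac12\sup\sum_{i,j}|\Pr(A_i\cap B_j)-\Pr(A_i)\Pr(B_j)|,
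\]
where $(A_i)\subset\Acal_1$ and $(B_j)\subset\Acal_2$ range over finite partitions. The \emph{mixing coefficients} of row $n$ are
\[
\beta_n(m)=\max_{l\le k_n-m}\beta\bigl(\sigma(X_{n,i}\colon i\le l),\,\sigma(X_{n,i}\colon i\ge l+m)\bigr),
\]
with $\beta_n(m)=0$ for $m\ge k_n$.
\end{definition}

Throughout, $\gamma>2$ is fixed, and the mixing condition is
\begin{equation}\label{eq:M}\tag{M}
\beta_n(m)\le Km^{-\rho}\quad\text{for all }n,m\ge1,\quad\text{where }K<\infty\text{ and }\rho>\frac{\gamma}{\gamma-2}.
\end{equation}
The letter $C$ denotes constants that depend only on $\gamma,\rho,K$.

We absorb the weights by letting functions depend on time. For measurable $h\colon\{1,\ldots,k_n\}\times\Xcal\to\R$, abbreviate $h_i=h(i,X_{n,i})$ and set
\[
\nm{h}=\Bigl(\frac1{k_n}\sum_{i=1}^{k_n}\E[|h_i|^\gamma]\Bigr)^{1/\gamma},
\qquad
\G_nh=\frac1{\sqrt{k_n}}\sum_{i=1}^{k_n}(h_i-\E[h_i]),
\]
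the latter whenever $\nm h<\infty$. Functions of $i$ alone or of $x$ alone are special cases. For $f\colon\Xcal\to\R$, let $\|f\|_{\gamma,\infty}=\sup_n\nm f$.

An $\eps$-bracket for a semi-norm $\|\cdot\|$ is a set $[l,u]=\{h\colon l\le h\le u\}$ with $l,u$ measurable and $\|u-l\|\le\eps$. The least number of $\eps$-brackets covering a class $\Hcal$ is $N_{[]}(\eps,\Hcal,\|\cdot\|)$.

\subsection{Marginal CLT}

By linearity, one-dimensional limits are all we need.

\begin{proposition}\label{prop:clt}
Assume \eqref{eq:M} and let $g_n$ be functions with $\sup_n\nm{g_n}<\infty$. Then $\var[\G_ng_n]$ is bounded, and $\G_ng_n\dc\Ncal(0,v)$ along any subsequence on which $\var[\G_ng_n]\to v$.
\end{proposition}

The proof, in Appendix~\ref{app:marginal}, uses the long and short blocks of \citet{Bernstein}.

\subsection{One-sided bounds under bracketing entropy conditions}

The next two results hold for each fixed $n$ and require no envelope. Both are proved in Appendix~\ref{app:onesided}. We write $x^+=\max\{x,0\}$.

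\begin{proposition}[Lower deviations]\label{prop:lower}
Assume \eqref{eq:M}. If $\Hcal$ is a finite class of non-negative functions with $\nm h\le\sigma$ for all $h\in\Hcal$, then
\[
\E\Bigl[\max_{h\in\Hcal}(-\G_nh)^+\Bigr]\le C\sigma\sqrt{\ln(1+|\Hcal|)} .
\]
\end{proposition}

The size of $\Hcal$ is unrestricted relative to $k_n$, so the bound can be applied at every level of a chain.

\begin{proposition}[One-sided chaining]\label{prop:chain}
Assume \eqref{eq:M}. Let $\Hcal$ be a class of functions with $\nm h<\infty$, put $N(\eps)=N_{[]}(\eps,\Hcal,\nm\cdot)$, and suppose that
\[
J(\delta)=\int_0^\delta\sqrt{\ln(1+N(\eps))}\,d\eps<\infty .
\]
Cover $\Hcal$ by $N(\delta)$ $\delta$-brackets, and assign to each $h$ one of them, $[l(h),u(h)]$, that contains it. Then
\[
\E^*\Bigl[\sup_{h\in\Hcal}\bigl(\G_n(h-u(h))\bigr)^+\Bigr]\le CJ(\delta),
\qquad
\E^*\Bigl[\sup_{h\in\Hcal}\bigl(\G_n(l(h)-h)\bigr)^+\Bigr]\le CJ(\delta).
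\]
\end{proposition}

Up to errors of order $J(\delta)$, the process is therefore squeezed between $\G_nl(h)$ and $\G_nu(h)$. These involve only finitely many functions, for which the marginal CLT suffices.

\subsection{Weighted uniform relative CLT}

Let $\Fcal$ be a class of measurable functions $\Xcal\to\R$ with a finite measurable envelope $F$. Let the weights satisfy $\sup_{n,i,s}|w_{n,i}(s)|<\infty$, and put
\[
\Wcal_n=\{i\mapsto w_{n,i}(s)\colon s\in S\},\qquad
d_n^w(s,s')=\Bigl(\frac1{k_n}\sum_{i=1}^{k_n}|w_{n,i}(s)-w_{n,i}(s')|^\gamma\Bigr)^{1/\gamma}.
\]
The conditions on the weights are those of \citet{PN}:
\begin{enumerate}[label=(W\arabic*)]
\item\label{W1} The integrals $J_n^w(\delta)=\int_0^\delta\sqrt{\ln N_{[]}(\eps,\Wcal_n,\nm\cdot)}\,d\eps$ are finite, and $J^w_n(\delta_n)\to0$ whenever $\delta_n\downarrow0$.
\item\label{W2} For some semi-metric $d^w$ on $S$, $\sup_{d^w(s,s')<\delta_n}d_n^w(s,s')\to0$ whenever $\delta_n\downarrow0$.
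\item\label{W3} $S$ is totally bounded under $d^w$.
\end{enumerate}

\begin{theorem}[Weighted relative CLT]\label{thm:main}
Let $\gamma>2$. Assume \ref{W1}--\ref{W3} and
\begin{enumerate}
\item\label{A1} $\sup_{n,i}\|F(X_{n,i})\|_\gamma<\infty$,
\item\label{A2} the mixing condition \eqref{eq:M},
\item\label{A3} $\int_0^\infty\sqrt{\ln N_{[]}(\eps,\Fcal,\|\cdot\|_{\gamma,\infty})}\,d\eps<\infty$.
\end{enumerate}
Then the process \eqref{eq:process} satisfies a relative CLT in $\ell^\infty(S\times\Fcal)$.
\end{theorem}

\begin{proof}
See Appendix~\ref{app:main}.
\end{proof}

Since $2\gamma(\gamma-1)/(\gamma-2)^2>\gamma/(\gamma-2)$, this contains Theorem~3.7 of \citet{PN}. The threshold $\gamma/(\gamma-2)$ is familiar from the stationary theory \citep{Ibragimov,Davydov73}. For triangular arrays, a direct example shows that it cannot be reached, even for a single function.

\begin{example}
Let $\rho=\gamma/(\gamma-2)$ and $r_n=\lceil n^\rho\rceil$. Take independent $\xi_{n,1},\ldots,\xi_{n,r_n}$, each equal to $1$ and to $-1$ with probability $1/(2r_n)$, and zero otherwise. Row $n$ consists of $r_n$ blocks of length $n$, and all entries of block $j$ equal $r_n^{1/\gamma}\xi_{n,j}$. Then $\E[|X_{n,i}|^\gamma]=1$, and $\beta_n(m)=0$ for $m\ge n$. For $m<n$, past and future share at most one $\xi_{n,j}$. Replacing it in the future by an independent copy changes the future with probability at most $2/r_n$, so $\beta_n(m)\le2/r_n\le2m^{-\rho}$.

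For unit weights and $\Fcal=\{\mathrm{id}\}$, we get $\G_n=n^{1/2}r_n^{1/\gamma-1/2}\sum_j\xi_{n,j}$. Hence $\var[\G_n]\to1$, and a relative CLT would force $\G_n\dc\Ncal(0,1)$. This is impossible, because $\Pr(\G_n=0)\ge(1-1/r_n)^{r_n}\to e^{-1}$.
\end{example}

\appendix

\section{Two consequences of mixing}\label{app:mixing}

In the appendices, \eqref{eq:M} is in force and $k=k_n$. If $U,V$ are random vectors measurable with respect to $\Acal_1,\Acal_2$, then
\begin{equation}\label{eq:tv}
\text{the measure }|P_{(U,V)}-P_U\otimes P_V|\text{ has total mass at most }2\beta(\Acal_1,\Acal_2).
\end{equation}
This follows from the definition of $\beta$, because finite unions of rectangles form an algebra generating the product $\sigma$-algebra. Mixing enters the proofs only through the two lemmas below. The first is a summed form of the covariance inequality of \citet{Davydov68}. The second is a bounded-difference form of the independent block argument of \citet{Eberlein} and \citet{Yu}.

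Put $b_0=1$, $b_m=Km^{-\rho}$ for $m\ge1$, and $\kappa_q=4\sum_{m\ge q}b_m^{1-2/\gamma}$. By \eqref{eq:M}, $\kappa_0<\infty$ and $\kappa_q\to0$ as $q\to\infty$.

\begin{lemma}\label{lem:cov}
For $\nm h<\infty$, $D\subset\{1,\ldots,k\}$ and integers $q\ge0$,
\[
\frac1k\sum_{i,j\in D,\ |i-j|\ge q}|\cov[h_i,h_j]|\le\kappa_q\Bigl(\frac{|D|}k\Bigr)^{1-2/\gamma}\nm h^2 .
\]
In particular, $\var[\G_nh]\le\kappa_0\nm h^2$.
\end{lemma}

\begin{proof}
Let $\mu$ be the law of $(h_i,h_j)$ and $\nu$ the product of its marginals. The measure $|\mu-\nu|$ is dominated by $\mu+\nu$, and has mass at most $2b_{|i-j|}$ by \eqref{eq:tv}. H\"older's inequality gives
\[
|\cov[h_i,h_j]|\le\int|yz|\,d|\mu-\nu|(y,z)\le2b_{|i-j|}^{1-2/\gamma}\|h_i\|_\gamma\|h_j\|_\gamma
\le b_{|i-j|}^{1-2/\gamma}\bigl(\|h_i\|_\gamma^2+\|h_j\|_\gamma^2\bigr).
\]
The double sum is therefore at most $\kappa_q\sum_{i\in D}\|h_i\|_\gamma^2$. By H\"older's inequality again, $\sum_{i\in D}\|h_i\|_\gamma^2\le|D|^{1-2/\gamma}k^{2/\gamma}\nm h^2$.
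\end{proof}

\begin{lemma}\label{lem:replace}
Let $I_1,\ldots,I_r\subset\{1,\ldots,k\}$ be intervals with $\min I_j-\max I_{j-1}\ge q\ge1$. Let $U_j$ be a random vector determined by $(X_{n,i})_{i\in I_j}$, and let $U_1^*,\ldots,U_r^*$ be independent with $U_j^*$ distributed as $U_j$. If a bounded measurable function $\Psi$ changes by at most $c$ in modulus when one argument is changed, then
\[
\bigl|\E[\Psi(U_1,\ldots,U_r)]-\E[\Psi(U_1^*,\ldots,U_r^*)]\bigr|\le2c(r-1)\beta_n(q).
\]
\end{lemma}

\begin{proof}
Take the $U_j^*$ independent of the data and put $V_j=(U_1,\ldots,U_j,U_{j+1}^*,\ldots,U_r^*)$. We have to compare $V_r$ with $V_1$. For $2\le j\le r$, the difference of the laws of $V_j$ and $V_{j-1}$ has total variation mass at most $2\beta_n(q)$, by \eqref{eq:tv}. Let $\Psi_j$ be $\Psi$ with its $j$-th argument frozen at a fixed value. Then $\Psi_j(V_j)=\Psi_j(V_{j-1})$ and $|\Psi-\Psi_j|\le c$, so that
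\[
|\E[\Psi(V_j)]-\E[\Psi(V_{j-1})]|\le2c\beta_n(q).
\]
Now sum over $j$.
\end{proof}

\section{Proofs of the one-sided bounds}\label{app:onesided}

Both proofs use the trivial estimate
\begin{equation}\label{eq:trivial}
-\G_nh\le\frac1{\sqrt k}\sum_{i=1}^k\E[h_i]\le\sqrt k\,\nm h\qquad\text{for }h\ge0 .
\end{equation}

\subsection{Proof of Proposition \ref{prop:lower}}

Rescale so that $\sigma=1$, and put $L=\ln(1+|\Hcal|)$. Adjoin the zero function to $\Hcal$. The class now has at most $e^L$ elements, and the positive part can be dropped. If $L\ge k$, the claim follows from \eqref{eq:trivial}. Otherwise set
\[
\lambda=\sqrt{L/k}<1,\qquad m=\bigl\lceil\lambda^{-(\gamma-2)/(\gamma-1)}\bigr\rceil .
\]
Since $1+\rho>2(\gamma-1)/(\gamma-2)$, this choice gives
\begin{equation}\label{eq:choice}
k\lambda^\gamma m^{\gamma-1}\le2^{\gamma-1}L,\qquad km^{-1-\rho}\le L .
\end{equation}

Cut $\{1,\ldots,k\}$ into consecutive blocks $I_j$ of length $m$, the last possibly shorter, and put
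\[
A_j(h)=\lambda\sum_{i\in I_j}h_i\ge0,\qquad B_j(h)=\min\{A_j(h),1\}.
\]
As $0\le A_j-B_j\le A_j^\gamma$, we have
\begin{equation}\label{eq:cut}
-\sqrt L\,\G_nh=\sum_j\bigl(\E[A_j(h)]-A_j(h)\bigr)\le\sum_j\bigl(\E[B_j(h)]-B_j(h)\bigr)+\sum_j\E[A_j(h)^\gamma].
\end{equation}
This is where the sign matters: the random excess $A_j-B_j$ enters with a minus sign and is discarded. By convexity and \eqref{eq:choice}, the last sum in \eqref{eq:cut} is at most $k\lambda^\gamma m^{\gamma-1}\le2^{\gamma-1}L$. A $1$-Lipschitz map does not increase variance, so Lemma~\ref{lem:cov} gives
\[
\sum_j\var[B_j(h)]\le\sum_j\var[A_j(h)]\le\kappa_0k\lambda^2=\kappa_0L .
\]

Consider the odd blocks, and let
\[
\Psi=\max_{h\in\Hcal}\sum_{j\text{ odd}}\bigl(\E[B_j(h)]-B_j(h)\bigr).
\]
This is a function of the vectors $(B_j(h))_{h\in\Hcal}\in[0,1]^{\Hcal}$, and changing one of them changes $\Psi$ by at most $1$. Let $\Psi^*$ be the same function of independent copies of these vectors. Lemma~\ref{lem:replace} and \eqref{eq:choice} yield
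\[
\E[\Psi]\le\E[\Psi^*]+2(k/m)Km^{-\rho}\le\E[\Psi^*]+2KL .
\]
Since $e^y\le1+y+y^2$ on $[-1,1]$, a centered variable $Y$ with $|Y|\le1$ satisfies $\E[e^Y]\le e^{\var[Y]}$. By Jensen's inequality and independence,
\[
\E[\Psi^*]\le\ln\E[e^{\Psi^*}]\le\ln\sum_{h\in\Hcal}\exp\Bigl(\sum_{j\text{ odd}}\var[B_j(h)]\Bigr)\le(1+\kappa_0)L .
\]
The even blocks obey the same bound. Taking the maximum over $h$ and then expectations in \eqref{eq:cut}, we obtain the claim with $C=2^{\gamma-1}+2(2K+1+\kappa_0)$. \qed

\subsection{Proof of Proposition \ref{prop:chain}}

Let $\delta_r=2^{-r}\delta$ and $N_r=N(\delta_r)$. For each $r\ge1$, cover $\Hcal$ by $N_r$ $\delta_r$-brackets and assign to each $h$ one that contains it. At level $0$, use the given assignment. Let $u_r(h)$ be the pointwise minimum of the upper ends of the brackets assigned to $h$ at levels $0,\ldots,r$. Then
\[
u(h)=u_0(h)\ge u_1(h)\ge\cdots\ge h,\qquad\nm{u_r(h)-h}\le\delta_r .
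\]
The links $u_{r-1}(h)-u_r(h)$ are non-negative and have norm at most $\delta_{r-1}$. As $h$ varies, there are at most $N_0\cdots N_r$ of them. For every $R\ge1$,
\[
\G_n(h-u(h))=\sum_{r=1}^R-\G_n\bigl(u_{r-1}(h)-u_r(h)\bigr)-\G_n\bigl(u_R(h)-h\bigr).
\]
Apply Proposition~\ref{prop:lower} at each level and \eqref{eq:trivial} to the last term. Since $1+N_0\cdots N_r\le\prod_{j\le r}(1+N_j)$, this gives
\begin{align*}
\E^*\Bigl[\sup_{h\in\Hcal}\bigl(\G_n(h-u(h))\bigr)^+\Bigr]
&\le C\sum_{r=1}^R\delta_{r-1}\sum_{j=0}^r\sqrt{\ln(1+N_j)}+\sqrt k\,\delta_R\\
&\le4C\sum_{j\ge0}\delta_j\sqrt{\ln(1+N_j)}+\sqrt k\,\delta_R
\le8CJ(\delta)+\sqrt k\,\delta_R .
\end{align*}
Letting $R\to\infty$ proves the first inequality. The second is the first one applied to $-\Hcal$. \qed

\section{Proofs of the limit theorems}\label{app:clt}

\subsection{Proof of Proposition \ref{prop:clt}}\label{app:marginal}

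The variances are bounded by Lemma~\ref{lem:cov}. We work along the given subsequence and write $h=g_n$. Centering each $h_i$ leaves $\G_nh$ unchanged and at most doubles $\nm h$, so we assume $\E[h_i]=0$. By \eqref{eq:M}, we can choose
\[
\frac1{1+\rho}<a<b<\frac{\gamma-2}{2(\gamma-1)},\qquad q=\lceil k^a\rceil,\qquad p=\lceil k^b\rceil .
\]
Cut $\{1,\ldots,k\}$ into consecutive blocks of lengths $p,q,p,q,\ldots$, the last possibly incomplete. Let $I_1,\ldots,I_r$ be the long blocks and $D$ the union of the short ones. Then $r-1\le k/p$ and $|D|/k\le q/p\to0$. Put $Y_j=k^{-1/2}\sum_{i\in I_j}h_i$. Two applications of Lemma~\ref{lem:cov} give
\begin{align*}
\E\Bigl[\Bigl(\G_nh-\sum_jY_j\Bigr)^2\Bigr]&\le\kappa_0(q/p)^{1-2/\gamma}\nm h^2\to0,\\
\Bigl|\var\Bigl[\sum_jY_j\Bigr]-\sum_j\var[Y_j]\Bigr|&\le\kappa_q\nm h^2\to0 .
\end{align*}
Thus $\sum_j\var[Y_j]\to v$, and it suffices to show $\sum_jY_j\dc\Ncal(0,v)$. By convexity and the choice of $b$,
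\[
\sum_j\E[|Y_j|^\gamma]\le k^{1-\gamma/2}p^{\gamma-1}\nm h^\gamma\to0 .
\]
Lyapunov's CLT therefore gives $\sum_jY_j^*\dc\Ncal(0,v)$ for independent copies $Y_j^*$. By Lemma~\ref{lem:replace} with $c=2$, the characteristic functions of $\sum_jY_j$ and $\sum_jY_j^*$ differ by at most
\[
4(k/p)Kq^{-\rho}\le4Kk^{1-a(1+\rho)}\to0 . \tag*{\qed}
\]

\subsection{Proof of Theorem \ref{thm:main}}\label{app:main}

Let $T=S\times\Fcal$. For $t=(s,f)$, put $h_{n,t}(i,x)=w_{n,i}(s)f(x)$, so that $\G_n(t)=\G_nh_{n,t}$. The envelope makes the paths of $\G_n$ bounded. Write
\begin{gather*}
d_n(t,t')=\nm{h_{n,t}-h_{n,t'}},\qquad
N_n(\eps)=N_{[]}\bigl(\eps,\{h_{n,t}\colon t\in T\},\nm\cdot\bigr),\\
J_n(\delta)=\int_0^\delta\sqrt{\ln(1+N_n(\eps))}\,d\eps,\qquad
\bar J(\delta)=\limsup_{n\to\infty}J_n(\delta).
\end{gather*}

\subsubsection*{Absorbing the weights}

We first verify three properties:
\begin{enumerate}[label=(H\arabic*)]
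\item\label{H1} $\sup_{n,t}\nm{h_{n,t}}<\infty$.
\item\label{H2} Every $J_n(\delta)$ is finite, and $\bar J(\delta)\to0$ as $\delta\downarrow0$.
\item\label{H3} $\lim_{\eta\downarrow0}\limsup_n\sup_{d(t,t')<\eta}d_n(t,t')=0$ for a totally bounded semi-metric $d$ on $T$.
\end{enumerate}
Conditions \ref{W1} and \ref{W2} say that certain non-decreasing functions $\varphi_n\ge0$ satisfy $\varphi_n(\delta_n)\to0$ whenever $\delta_n\downarrow0$. This implies $\lim_{\delta\downarrow0}\limsup_n\varphi_n(\delta)=0$. Indeed, otherwise $\varphi_{n_j}(1/j)$ stays away from zero for some $n_1<n_2<\cdots$, and taking $\delta_n=1/j$ for $n_{j-1}<n\le n_j$ gives a contradiction.

Let $M\ge1$ bound all $|w_{n,i}(s)|$ and all $\|F(X_{n,i})\|_\gamma$. Then $\nm{h_{n,t}}\le M^2$, which is \ref{H1}. For $t=(s,f)$ and $t'=(s',f')$,
\begin{equation}\label{eq:product}
|h_{n,t}(i,x)-h_{n,t'}(i,x)|\le F(x)\,|w_{n,i}(s)-w_{n,i}(s')|+M|f(x)-f'(x)| .
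\end{equation}
Hence $d_n(t,t')\le Md_n^w(s,s')+M\|f-f'\|_{\gamma,\infty}$. By \ref{W2}, \ref{W3} and \ref{A3}, property \ref{H3} holds with $d(t,t')=d^w(s,s')+\|f-f'\|_{\gamma,\infty}$.

Next, take $\eps$-brackets $[\underline w,\overline w]$ for $\Wcal_n$ and $[\underline f,\overline f]$ for $\Fcal$, and fix one index $t'$ whose weight and function lie in them. By \eqref{eq:product}, every other such index $t$ has $h_{n,t}\in[h_{n,t'}-\Delta,h_{n,t'}+\Delta]$, where
\[
\Delta=F\cdot(\overline w-\underline w)+M(\overline f-\underline f),\qquad\nm\Delta\le2M\eps .
\]
Therefore $N_n(4M\eps)\le N_{[]}(\eps,\Wcal_n,\nm\cdot)\,N_{[]}(\eps,\Fcal,\|\cdot\|_{\gamma,\infty})$. Since $\sqrt{\ln(1+xy)}\le1+\sqrt{\ln x}+\sqrt{\ln y}$ for $x,y\ge1$, property \ref{H2} follows from \ref{W1} and \ref{A3}.

\subsubsection*{Equicontinuity of the empirical process}

Fix $\eps>0$, and $\delta>0$ with $\bar J(\delta)<\infty$. Cover $\{h_{n,t}\colon t\in T\}$ by $N_n(\delta)$ $\delta$-brackets, and let $[l_t,u_t]$ be the one assigned to $h_{n,t}$. We have
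\begin{equation}\label{eq:split}
\G_n(t)-\G_n(t')=\G_n(h_{n,t}-u_t)+\G_n(u_t-l_{t'})+\G_n(l_{t'}-h_{n,t'}).
\end{equation}
Proposition~\ref{prop:chain} bounds the first and last terms from above, uniformly in $t,t'$. For the middle term, let $\Dcal_n=\{u_t-l_{t'}\colon d_n(t,t')\le\delta\}$. Its members have norm at most $3\delta$. Since $\delta^2\ln N_n(\delta)\le J_n(\delta)^2$, its size satisfies
\[
|\Dcal_n|\le N_n(\delta)^2\le\exp\bigl(2J_n(\delta)^2/\delta^2\bigr).
\]
Let $g_n\in\Dcal_n$ maximize $\Pr(\G_ng>\eps)$ over $g\in\Dcal_n$. By Lemma~\ref{lem:cov} and Proposition~\ref{prop:clt}, every subsequence of $\G_ng_n$ has a further subsequence converging to some $\Ncal(0,v)$ with $v\le9\kappa_0\delta^2$. Consequently,
\[
\limsup_{n\to\infty}\Pr(\G_ng_n>\eps)\le\exp\Bigl(-\frac{\eps^2}{18\kappa_0\delta^2}\Bigr).
\]
The condition $d_n(t,t')\le\delta$ is symmetric in $t,t'$, so an upper bound on \eqref{eq:split} also bounds its absolute value. Markov's inequality and a union bound over $\Dcal_n$ yield
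\begin{multline*}
\limsup_{n\to\infty}\Pr^*\Bigl(\sup_{d_n(t,t')\le\delta}|\G_n(t)-\G_n(t')|>3\eps\Bigr)\\
\le\frac{2C\bar J(\delta)}{\eps}+\exp\Bigl(\frac1{\delta^2}\Bigl(2\bar J(\delta)^2-\frac{\eps^2}{18\kappa_0}\Bigr)\Bigr).
\end{multline*}
By \ref{H2}, the right side tends to zero as $\delta\downarrow0$. By \ref{H3}, for each $\delta$ there is an $\eta>0$ such that $d(t,t')<\eta$ implies $d_n(t,t')\le\delta$ for all large $n$. Hence $\G_n$ satisfies \eqref{eq:aec}.

\subsubsection*{The Gaussian processes}

Let $Z_n$ be a centered Gaussian process with the covariance function of $\G_n$. Lemma~\ref{lem:cov} gives $\var[Z_n(t)-Z_n(t')]\le\kappa_0d_n(t,t')^2$. Two functions in the same $\eps$-bracket are at distance at most $\eps$, so $N_n(\eps)$ closed balls of radius $\eps$ cover $(T,d_n)$. By \ref{H2} and Dudley's theorem, $Z_n$ can be chosen tight and Borel measurable in $\ell^\infty(T)$, with
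\[
\E\Bigl[\sup_{d_n(t,t')\le\delta}|Z_n(t)-Z_n(t')|\Bigr]\le C_0\sqrt{\kappa_0}\,J_n(\delta).
\]
By Markov's inequality, \ref{H2} and \ref{H3}, the sequence $Z_n$ also satisfies \eqref{eq:aec}.

\subsubsection*{Identification of the limits}

The variances of $\G_n(t)$ and $Z_n(t)$ are bounded, by \ref{H1} and Lemma~\ref{lem:cov}. The compactness criterion shows that both sequences of processes are relatively compact. Any subsequence thus has a further subsequence along which $\G_n\dc\G$ and $Z_n\dc Z$, with tight Borel limits.

Fix finitely many $t_j\in T$ and $\theta_j\in\R$, and put $g_n=\sum_j\theta_jh_{n,t_j}$. By \ref{H1}, Proposition~\ref{prop:clt} applies to $g_n$. Along a further subsequence, the common variance of $\G_ng_n=\sum_j\theta_j\G_n(t_j)$ and $\sum_j\theta_jZ_n(t_j)$ converges to some $v$. Hence $\sum_j\theta_j\G(t_j)$ and $\sum_j\theta_jZ(t_j)$ both have law $\Ncal(0,v)$. By the Cram\'er--Wold device, $\G$ and $Z$ have the same marginals, and therefore the same law.

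For bounded continuous $\phi$, every subsequence of $\E^*[\phi(\G_n)]-\E[\phi(Z_n)]$ thus has a further subsequence tending to zero. This proves $\G_n\rd Z_n$. \qed

\begin{remark}
After its first step, the proof uses only \eqref{eq:M}, \ref{H1}--\ref{H3} and boundedness of the paths. It therefore applies to arbitrary classes $\{h_{n,t}\colon t\in T\}$ with these properties. In particular, it reproves the tightness theorem of \citet[Theorem~3.5]{PN}, and shows that the hypotheses of that theorem already imply a relative CLT.
\end{remark}

\end{document}
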